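\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\Red}{Red}
\def\defn#1{{\sf #1}}
\newcommand{\w}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Hurwitz action in arbitrary Coxeter groups]{The Hurwitz action on reduced reflection factorizations in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hurwitz orbits on the reduced reflection factorizations of every element~$w$ of every Coxeter group. They correspond to the smallest sets of letters whose removal from a word for~$w$ leaves the identity, up to exchanges of one letter and exchanges of two letters within a finite dihedral group. It follows that Hurwitz equivalence of reduced factorizations and Hurwitz transitivity are decidable. For simply laced groups, both problems are PSPACE-complete. We also show that transitivity for quasi-Coxeter elements, which holds in finite and affine type, fails in general, and we find all groups of rank three in which it fails.
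\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with set of reflections~$T$, and write $m(s,s')$ for the order of $ss'$. The \defn{reflection length} $\ell_T(w)$ of $w\in W$ is the least~$n$ for which $w=t_1\cdots t_n$ with all $t_i\in T$. The tuples $(t_1,\ldots,t_n)$ attaining this minimum are the \defn{reduced factorizations} of~$w$, and they form the set $\Red_T(w)$. The \defn{Hurwitz action} of the braid group $B_n$ on $\Red_T(w)$ is given by
$$\sigma_i(\ldots,t_i,t_{i+1},\ldots)=(\ldots,t_it_{i+1}t_i,t_i,\ldots).$$
It preserves the subgroup generated by the entries and the multiset of their conjugacy classes. Tuples in one orbit are called \defn{Hurwitz equivalent}. For instance, two pairs of reflections with the same product are Hurwitz equivalent exactly when they generate the same dihedral group.

The set $\Red_T(w)$ is often infinite, and we compare it with a finite set. Fix a word $\w=s_1\cdots s_N$ in~$S$ representing~$w$, reduced or not. For a set $E$ of positions, let $\w_E$ be the word obtained by erasing the letters in these positions. A \defn{deletion set} of~$\w$ is a set $D$ of exactly $\ell_T(w)$ positions such that $\w_D$ represents the identity~$e$. For $p\in D$, let $u_p$ be the product of the letters $s_q$ with $q<p$ and $q\notin D$. We put
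$$t_p=u_ps_pu_p^{-1}\qquad\text{and}\qquad t(D)=(t_p)_{p\in D},$$
with the positions in increasing order. Two deletion sets $D,D'$ are related by an \defn{exchange} if either
\begin{itemize}
\item $|D\setminus D'|=1$, or
\item $|D\setminus D'|=2$, and the two entries of $t(D)$ indexed by $D\setminus D'$ generate the same \emph{finite} group as the two entries of $t(D')$ indexed by $D'\setminus D$.
\end{itemize}
The classes of the equivalence relation generated by exchanges are the \defn{exchange classes} of~$\w$.

\begin{lemma}\label{lem:easy}
Let $D$ be a deletion set of $\w$ and let $E\subseteq D$. Then $t(D)\in\Red_T(w)$, and $t(D)$ is Hurwitz equivalent to a tuple depending only on $\w$ and~$E$, followed by the tuple of the deletion set $D\setminus E$ of~$\w_E$. Deletion sets related by an exchange have Hurwitz equivalent tuples.
\end{lemma}
\begin{proof}
Let $g_p$ be the product of the $t_q$ with $q<p$ and $q\in D\setminus E$. Left multiplication by $t_q$ reinserts the letter $s_q$, so $g_pu_p$ is the product of the letters $s_q$ with $q<p$ and $q\notin E$. For the same reason, the entries of $t(D)$ multiply to~$w$. Moving the entries indexed by~$E$ to the front replaces $t_p$ by $g_pt_pg_p^{-1}$, which depends only on $\w$ and~$E$. The other entries are unchanged, and they form the tuple of $D\setminus E$ in~$\w_E$. For an exchange, take $E=D\cap D'$. The remaining tuples have the same product, so they are equal reflections or Hurwitz equivalent pairs.
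\end{proof}

For a Coxeter element, the Hurwitz action is transitive. This is due to P.~Deligne and D.~Bessis~\cite{Be03} for finite~$W$ and to K.~Igusa and R.~Schiffler~\cite{IS10} in general. B.~Baumeister, M.~Dyer, C.~Stump and P.~Wegener~\cite{BDSW14} gave a short proof by showing that, for any~$w$, each orbit contains a directed path in the Bruhat graph. As in Dyer's formula for the reflection length~\cite{Dy01}, it follows that each orbit contains some $t(D)$. This does not say when two of these tuples lie in the same orbit.

Later work on other elements has concentrated on finite and affine groups. Call $w$ a \defn{quasi-Coxeter element} if it is a product of $|S|$ reflections that generate~$W$. For finite~$W$, B.~Baumeister, T.~Gobet, K.~Roberts and P.~Wegener~\cite{BGRW17} proved that the action on $\Red_T(w)$ is transitive precisely when $w$ is a quasi-Coxeter element of a parabolic subgroup. The orbits in a finite group are therefore classified by the subgroups they generate. Wegener~\cite{We20} proved transitivity for quasi-Coxeter elements of affine groups; see also~\cite{We26a}. For nonreduced factorizations we refer to~\cite{LR16,WY23,DL24,We26b}. In general groups, Hurwitz equivalence is undecidable~\cite{LT05}.

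\medskip

Our main result describes the orbits with no assumption on $W$ or on~$w$.

\begin{theorem}\label{th:main}
Let $(W,S)$ be a Coxeter system and let $\w$ be a word for $w\in W$. Then $D\mapsto t(D)$ induces a bijection from the exchange classes of~$\w$ to the Hurwitz orbits on $\Red_T(w)$.
\end{theorem}

This is a counterpart of Tits' solution of the word problem. A sequence of Hurwitz moves may pass through arbitrarily long reflections, but it can always be replaced by exchanges inside the given word, each of which involves only a finite subgroup of rank at most two.

The theorem gives an algorithm. It also allows us to separate orbits on which the usual invariants agree. Recall that $(W,S)$ is \defn{simply laced} if $m(s,s')\le3$ for all $s,s'\in S$.

\begin{theorem}\label{th:complexity}
The following problems are decidable, given a Coxeter matrix and words for the elements involved.
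\begin{enumerate}
\item[(a)] Are two given reduced factorizations of $w$ Hurwitz equivalent?
\item[(b)] Is the Hurwitz action on $\Red_T(w)$ transitive?
\end{enumerate}
For simply laced systems, both problems are PSPACE-complete. They remain PSPACE-hard on instances in which all reflections are conjugate and every reduced factorization of~$w$ generates~$W$.
\end{theorem}

So the classification by subgroups does not extend from finite groups to all Coxeter groups. Unless $\mathrm{P}=\mathrm{PSPACE}$, no invariant computable in polynomial time can replace it. One might still expect transitivity for quasi-Coxeter elements. To our knowledge this has been open, and it turns out to be false.

\begin{theorem}\label{th:quasi}
A Coxeter system of rank three has a quasi-Coxeter element with intransitive Hurwitz action if and only if $W$ is infinite and $S=\{a,b,c\}$ can be labelled so that
$$m(a,c)=2,\qquad m(b,c)\text{ is finite and odd},\qquad m(a,b)\notin\{2,3,4,6,\infty\}.$$
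There is also such an element in a simply laced system of rank six.
\end{theorem}

For example, let $m(a,b)=7$, $m(b,c)=3$, $m(a,c)=2$ and $y=babab$. The triples $(a,y,cyc)$ and $(a,ycy,c)$ have the same product, but only the first generates~$W$.

\begin{remark}
The proof of Theorem~\ref{th:main} uses planar pictures. These are the diagrams of B.~Elias and G.~Williamson~\cite{EW17}, with a univalent vertex added for each factor. Encoding a monodromy in this way, and pushing a univalent vertex through a relation, are ideas from S.~Kamada's theory of charts~\cite{Ka07}, and Lemma~\ref{lem:moves} is a statement of the kind proved there. The new point is the confluence established in Proposition~\ref{prop:confluence}. It uses that the factorizations are reduced, and we make no claim about nonreduced ones.
\end{remark}

\section{The proofs}

Let $\Delta$ be an oriented closed disc with a base point on its boundary. A \defn{picture} is a finite graph embedded in~$\Delta$, possibly with closed edges, whose edges are coloured by~$S$ and whose vertices are of three kinds:
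\begin{itemize}
\item \defn{legs}, which are univalent vertices on $\partial\Delta$ other than the base point;
\item \defn{dots}, which are univalent interior vertices;
\item \defn{crossings}, which are interior vertices of valence $2m(s,s')<\infty$ around which the colours $s\ne s'$ alternate.
\end{itemize}
The graph meets $\partial\Delta$ only in its legs, and their colours spell the \defn{boundary word}. We consider pictures up to homeomorphisms of $\Delta$ that fix~$\partial\Delta$.

A path that avoids the vertices and is transverse to the edges reads a word in~$S$. The value of this word in~$W$ is unchanged by homotopies in the complement of the dots. An \defn{arc system} consists of one simple arc from the base point to each dot, the arcs being otherwise disjoint. If the $i$-th arc reads $g_i$ and ends at a dot of colour $r_i$, then the reflections $g_ir_ig_i^{-1}$ multiply to the value of the boundary word. The braid group acts transitively on the isotopy classes of arc systems, and it changes these tuples by the Hurwitz action. Thus the tuples obtained from a picture~$P$ form one Hurwitz orbit~$[P]$.

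A \defn{box} is a disc $B$ in the interior of~$\Delta$ whose boundary avoids the vertices and is transverse to the edges. Once a base point is chosen on $\partial B$, the part $P\cap B$ is itself a picture. Let $J\subseteq S$ generate a finite group~$W_J$, and suppose that all colours in~$B$ belong to~$J$. A \defn{$J$-move} replaces $P\cap B$ by another picture with colours in~$J$, the same boundary word and the same orbit. Its \defn{rank} is~$|J|$. For two pictures with no dots, or with one dot each, the condition on orbits is automatic. A move preserves~$[P]$. To see this, choose the arcs to the dots in~$B$ to run in parallel until they reach~$B$, and choose the other arcs to avoid~$B$.

We use three facts.
\begin{enumerate}
\item[(P1)] A word in $J$ bounds a picture with colours in~$J$ and without dots if and only if it represents~$e$. This is van Kampen's lemma. Applied to a disc slit along an arc system, it shows that any $g_i$ and $r_i$ with the correct product occur in a picture with prescribed boundary word.
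\item[(P2)] Two pictures without dots and with the same boundary word are related by moves of rank at most three. This is the main theorem of~\cite{EW17} for Coxeter groups. The moves used there are the removal of a circle, the reconnection of two edges of the same colour, the cancellation of two crossings, and one relation for each finite standard parabolic subgroup of rank three.
\item[(P3)] The word read by a simple arc can be changed into any word with the same value by moves of rank at most two near the arc. If both words are in~$J$, only colours in~$J$ are needed. Indeed, adding a circle inserts $ss$, a reconnection deletes $ss$, and adding two crossings, one on each side of the arc, applies a braid relation.
\end{enumerate}

\begin{lemma}\label{lem:moves}
Two pictures $P,P'$ with the same boundary word and with $[P]=[P']$ are related by moves of rank at most three.
\end{lemma}
\begin{proof}
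Choose arc systems that give the same tuple, and identify them by a homeomorphism. Consider one arc. It gives $grg^{-1}=g'r'g'^{-1}$ with $r,r'\in S$, so $h=g^{-1}g'$ conjugates $r'$ to~$r$.

We recall why this conjugation is a composite of conjugations from one simple reflection to another, each inside a finite standard parabolic subgroup of rank at most two. After possibly splitting off a factor $r'$, we have $h\alpha_{r'}=\alpha_r$ for the simple roots. If $h\ne e$, choose a right descent $s$ of~$h$. Write $h=h_1h_2$ with $e\ne h_2\in\langle s,r'\rangle$ and with $h_1$ of minimal length in $h\langle s,r'\rangle$. Both $h_1\alpha_s$ and $h_1\alpha_{r'}$ are positive, so $h_2\alpha_{r'}$ must be simple. This forces $\langle s,r'\rangle$ to be finite, and we continue with~$h_1$.

By (P1), each of these conjugations is realized by a move of rank at most two in a small box around the dot. We may thus assume that $g=g'$ and $r=r'$ for every arc. By (P3), we may further assume that $P$ and $P'$ agree near the arc system and near~$\partial\Delta$. The rest of~$\Delta$ is a disc without dots, and (P2) applies.
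\end{proof}

Call a picture with boundary word $\w$ \defn{reduced} if it has $\ell_T(w)$ dots. In a reduced picture no edge joins two dots, since such an edge could be erased. Moreover, the box of a $J$-move contains at most $|J|$ dots, because each element of the finite group $W_J$ is a product of at most $|J|$ reflections.

A dot is \defn{anchored} if its edge ends at a leg. If all dots of a reduced picture~$P$ are anchored, then the positions of these legs form a deletion set~$D$. We have $t(D)\in[P]$, as is seen by drawing the dots close to their legs and choosing arcs that follow $\partial\Delta$ without crossing the edges of the earlier dots. By (P1), every deletion set arises from such a picture.

If a dot is not anchored, its edge ends at a crossing. Number the edges at this crossing cyclically by $0,\ldots,2m-1$, where $0$ is the edge of the dot. In a thin box around edge~$0$, remove that edge and its two vertices, join edge $i$ to edge $2m-i$ for $1\le i\le m-1$, and end edge~$m$ in a new dot. We call this move a \defn{retraction}. It removes one crossing. Hence any sequence of retractions, continued as long as possible, leads from a reduced picture to a deletion set.

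\begin{lemma}\label{lem:sweep}
Let the reduced pictures $P,P'$ differ by a $J$-move in a box~$B$. After applying the same retractions to both, and enlarging $B$ without increasing its number of legs, we may assume that every dot outside~$B$ is anchored by an edge disjoint from~$B$. If $B$ then contains at most two dots, any deletion sets obtained from the two pictures by further retractions are equal or related by an exchange.
\end{lemma}
\begin{proof}
Follow the edge of a dot outside~$B$. If it reaches a crossing before meeting~$B$, retract in both pictures. If it meets~$B$, its colour is in~$J$, and we add to~$B$ a thin neighbourhood of the segment from the dot to~$B$. The new box has one more dot and one leg fewer, and the pictures still differ by a $J$-move in it. Each step lowers the number of vertices outside the box, so we reach the stated situation.

Let $E$ be the set of positions at which the outside dots are anchored. Erasing these dots and their edges leaves two pictures with boundary word~$\w_E$ and with the same orbit. This orbit consists of tuples in a conjugate of~$W_J$. Further retractions do not involve the erased edges. They therefore lead to deletion sets $D,D'\supseteq E$ for which the tuples of $D\setminus E$ and $D'\setminus E$ in~$\w_E$ generate the same finite group. If $|D\setminus E|\le2$, the last assertion follows.
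\end{proof}

For boxes with three dots we need a small case of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:finite}
Let $W_J$ be finite of rank three. Every conjugacy class of elements of reflection length three in~$W_J$ is represented by a word, of minimal length for the class, in which any two deletion sets with Hurwitz equivalent tuples lie in the same exchange class.
\end{lemma}
\begin{proof}
These are the cuspidal classes, whose representatives of minimal length are given in~\cite[Chapter~3 and Appendix~B]{GP00}. Write $J=\{a,b,c\}$ with $m(a,c)=2$, where $c$ is central if $W_J$ is reducible and $m(b,c)=3$ otherwise. The words are as follows.

\emph{The word $abc$.} It has only one deletion set.

\emph{The words $(ab)^kc$ for reducible $W_J$.} Every deletion set contains the last position. Its tuple generates $G\times\langle c\rangle$, where $G$ is generated by the first two entries. So the orbit determines~$G$, and one exchange suffices.

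\emph{The word $ababc$ in types $B_3$ and $H_3$.} The deletion sets are $\{1,3,5\}$ and $\{2,4,5\}$. In type $H_3$ they are related by an exchange. In type $B_3$ their tuples have different multisets of conjugacy classes.

\emph{A reduced word for $-1$ in types $B_3$ and $H_3$.} The entries of $t(D)$ commute, so the Hurwitz action only permutes them. It also follows that $t_p=s_1\cdots s_p\cdots s_1$. In a reduced word these reflections are distinct, and hence the orbit determines~$D$.

\emph{The word $ababcbabc$ in type $H_3$.} A deletion set contains both occurrences of~$c$ or neither. Using $\langle a,b\rangle\cap c\langle a,b\rangle c=\langle a\rangle$ in the second case, one finds the deletion sets
$$\{1,3,7\},\qquad\{2,4,7\},\qquad\{3,6,8\},\qquad\{1,5,9\}.$$
The first shares one position with each of the others. Erasing that position leaves $(ab)^2$, $c(ab)^2c$ and $(babc)^2$, respectively. These are rotations of order five. All pairs of reflections with such a product generate the same dihedral group, so we obtain three exchanges.
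\end{proof}

\begin{proposition}\label{prop:confluence}
All deletion sets obtained by retractions from a reduced picture~$P$ lie in one exchange class $\nu(P)$. This class is unchanged by moves of rank at most three.
\end{proposition}
\begin{proof}
We prove the first statement by induction on the number of crossings, as in Newman's lemma. Let $P_1,P_2$ arise from~$P$ by retracting two different dots. Then $\nu(P_1)$ and $\nu(P_2)$ are defined, and we must show that they agree. If the retractions use different crossings, they take place in disjoint boxes and commute, which gives the claim. If they use the same crossing, then $P_1$ and $P_2$ differ by a move of rank two, in a box around that crossing and the edges of both dots. A box of rank two never contains more than two dots, so Lemma~\ref{lem:sweep} gives $\nu(P_1)=\nu(P_2)$.

Thus $\nu$ is well defined. By Lemma~\ref{lem:sweep} again, it is unchanged by moves of rank at most two.

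Now let $P,P'$ differ by a $J$-move of rank three in a box~$B$. We use induction on the number of legs of~$B$. By Lemma~\ref{lem:sweep}, we may assume that $B$ contains exactly three dots. Its boundary word then represents an element of reflection length three in~$W_J$. Apply (P3) along $\partial B$, in the same way in both pictures, and move the base point of~$B$ as needed. In this way the boundary word can be changed into any word in~$J$ that represents a $W_J$-conjugate element. We choose the word from Lemma~\ref{lem:finite}. This changes neither $\nu(P)$ nor $\nu(P')$, and it does not increase the number of legs of~$B$.

After retractions inside~$B$, all dots of $P\cap B$ and of $P'\cap B$ are anchored at~$\partial B$. By Lemma~\ref{lem:finite}, the two resulting deletion sets of the boundary word of~$B$ are joined by a sequence of exchanges. Realize each set in this sequence by a picture in~$B$ with colours in~$J$ and with anchored dots. It then suffices to treat the case in which the two deletion sets are equal or related by a single exchange.

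These sets have three elements, so they have a position in common. We may assume that the dots anchored at this position, and their edges, coincide in $P$ and~$P'$. Remove from~$B$ a thin neighbourhood of this edge, obtaining a box~$B'$. By Lemma~\ref{lem:easy}, the pictures $P\cap B'$ and $P'\cap B'$ have the same orbit. So $P$ and $P'$ differ by a $J$-move in~$B'$. Since $B'$ has fewer legs than~$B$, we get $\nu(P)=\nu(P')$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map is well defined by Lemma~\ref{lem:easy}. By (P1), every orbit has the form $[P]$ for a reduced picture with boundary word~$\w$. Retracting~$P$ gives a deletion set $D$ with $t(D)\in[P]$, so the map is surjective.

Suppose that $t(D)$ and $t(D')$ are Hurwitz equivalent. Realize $D$ and $D'$ by pictures $P$ and $P'$ with anchored dots. By Lemma~\ref{lem:moves} and Proposition~\ref{prop:confluence}, we have $\nu(P)=\nu(P')$. This says that $D$ and $D'$ lie in the same exchange class.
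\end{proof}

We next apply the theorem to squares of Coxeter elements. A set of pairwise commuting elements of~$S$ is called \defn{independent}, and \defn{maximum} if it has the largest possible size. Two maximum independent sets differ by a \defn{slide} if one arises from the other by replacing an element~$a$ by an element~$b$ with $m(a,b)$ finite and odd.

\begin{proposition}\label{prop:square}
Let $z$ be the product of the elements of~$S$ in some order. The Hurwitz orbits on $\Red_T(z^2)$ are in bijection with the classes of maximum independent sets under slides.
\end{proposition}
\begin{proof}
Use the word consisting of two copies of the given word for~$z$. A subword has the form $uv$, where each of $u$ and $v$ has distinct letters. Words with distinct letters are reduced, and two of them have the same value only if they differ by commutations. Hence $u=v^{-1}$ holds exactly when $u$ and $v$ have the same set~$I$ of letters and $I$ is independent. So the deletion sets are the sets $D_I$ of all positions of letters outside a maximum independent set~$I$.

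We have $|D_I\setminus D_{I'}|=2|I'\setminus I|$. An exchange therefore requires $I'=(I\setminus\{a\})\cup\{b\}$. The two pairs of entries are then $\{b,aba\}$ and $\{a,bab\}$. They generate the same finite group exactly when $m(a,b)$ is finite and odd. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
We first explain how to find a deletion set in the orbit of a given tuple $(t_1,\ldots,t_n)\in\Red_T(w)$. This is a form of the argument in~\cite{BDSW14}. Put $x_i=t_1\cdots t_i$, and let $\ell$ be the usual length. Suppose that $\ell(x_i)$ exceeds both $\ell(x_{i-1})$ and $\ell(x_{i+1})$. By the strong exchange condition, $x_{i-1}$ and $x_{i+1}$ arise by erasing two different letters from a reduced word for~$x_i$. Erasing both gives a shorter element, and replacing $x_i$ by it is the effect of $\sigma_i$ or $\sigma_i^{-1}$. After at most $\sum_i\ell(x_i)$ such steps, the lengths of $x_0=e,x_1,\ldots,x_n$ increase. The strong exchange condition now allows us to erase letters from~$\w$ one at a time, obtaining words for $x_{n-1},\ldots,x_0$. By Lemma~\ref{lem:easy} and induction on~$n$, the erased positions form a deletion set in the given orbit.

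The word problem in~$W$ is solvable, and a product of two reflections has infinite order or order dividing a finite entry of the Coxeter matrix. So we can list the deletion sets and test for exchanges, and both problems are decidable by Theorem~\ref{th:main}. In the simply laced case the geometric representation is integral. The conversion above and each test for an exchange then take polynomial time, and $\ell_T(w)$ can be found in polynomial space by running through the subwords of~$\w$. Both problems become connectivity problems in a graph whose vertices are sets of positions. They lie in PSPACE by Savitch's theorem.

For hardness, consider a formula in conjunctive normal form with at most three literals per clause, no clause containing a variable twice. Its \defn{solution graph} has the satisfying assignments as vertices, two being adjacent if they differ in one variable. P.~Gopalan, P.~Kolaitis, E.~Maneva and C.~Papadimitriou~\cite{GKMP09} showed that it is PSPACE-hard to decide whether two given solutions are joined by a path, and also whether the graph is connected. Their reduction produces a formula together with two solutions, so we may assume that the formula is satisfiable.

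We construct a simply laced Coxeter graph. For each variable, take two adjacent vertices labelled by its two literals. For each clause, take a complete graph labelled by its literals, and join each of these vertices to the variable vertex with the opposite literal. Let $K_1,\ldots,K_r$ be the complete graphs introduced for the variables and clauses. Finally, add two adjacent vertices $p,q$ and, for each~$i$, a vertex $k_i$ joined to $p$, to~$q$ and to all of~$K_i$. The graph is connected, so all reflections are conjugate.

The vertices are partitioned into the $r+1$ complete graphs $\{p,q\}$ and $K_i\cup\{k_i\}$. As the formula is satisfiable, a maximum independent set meets each of them. It thus consists of $p$ or~$q$, a satisfying assignment, and one true literal in each clause. A slide changes at most one variable. The choice of $p$ or~$q$ and the choices of true literals can be changed freely by slides. If two solutions differ in one variable, each clause has a literal that is true in both, so this variable can be changed by a slide as well. By Proposition~\ref{prop:square}, the Hurwitz orbits on $\Red_T(z^2)$ correspond to the components of the solution graph. This proves that (a) and (b) are PSPACE-hard.

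It remains to show that the subgroup $H$ generated by $t(D_I)$ is~$W$. Let $v\notin I$ and let $a\in I$ be adjacent to~$v$. Suppose that all other neighbours of~$v$ in~$I$ lie in~$H$. Conjugating the two entries belonging to~$v$ by suitable products of these neighbours gives $v$ and $ava$. Since $m(a,v)=3$, we get $a\in H$. Now assume, by symmetry, that $p\in I$. Taking $v=q$ gives $p\in H$, and taking $v=k_i$ then gives $I\cap K_i\subseteq H$. So $I\subseteq H$. Every other simple reflection is conjugate under $\langle I\rangle$ to an entry of $t(D_I)$, and hence $H=W$.
\end{proof}

For the last proof we use the geometric representation, normalized so that $(\alpha_s,\alpha_{s'})=-2\cos(\pi/m(s,s'))$. Two distinct reflections generate a finite group exactly when the product of their roots has absolute value less than~$2$. We need two results of Dyer~\cite{Dy90} on the \defn{canonical generators} of a reflection subgroup~$H$. These are the reflections in~$H$ that have no inversion in~$H$ other than themselves. For $H=W$ they form~$S$.
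\begin{enumerate}
\item[(D1)] A set of positive roots gives the canonical generators of the subgroup it generates if and only if the product of any two distinct ones is at most $-2$ or equals $-2\cos(\pi/d)$ for an integer $d\ge2$.
\item[(D2)] Given a finite set of reflections, repeatedly replace a pair that is not canonical by the canonical generators of the dihedral group it generates. This process ends with the canonical generators of the subgroup generated by the set.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:quasi}]
A generating tuple of $|S|$ reflections is always reduced. To see this, extend the representation to a space with a nondegenerate form. The roots of the tuple span the same space as the simple roots, so they are linearly independent. The fixed space of the product therefore has codimension~$|S|$, and fewer reflections cannot achieve this.

Let $S=\{a,b,c\}$, with simple roots $\alpha,\beta,\gamma$. Write
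$$m=m(a,b),\quad q=m(b,c),\quad \mu=2\cos\frac\pi m,\quad\kappa=2\cos\frac\pi q,\quad [j]_d=\frac{\sin(j\pi/d)}{\sin(\pi/d)}.$$

\smallskip
\emph{The listed groups have intransitive elements.}
Choose $k$ coprime to~$m$ with $2\le k<m/2$. If $q=3$, then $m\ge7$ because $W$ is infinite, and we can and do take $k\ge3$. Let $y=b(ab)^{k-1}$ and
$$w=a\cdot y\cdot cyc=a\cdot ycy\cdot c.$$
The group generated by the first triple contains $\langle a,y\rangle=\langle a,b\rangle$ and $\langle a,cyc\rangle=c\langle a,b\rangle c$. So it contains $b$ and $cbc$, and it contains $c$ since $q$ is odd. Thus $w$ is a quasi-Coxeter element.

The root of~$y$ is $\eta=[k-1]_m\alpha+[k]_m\beta$. The root of $ycy$ is $\gamma'=\gamma+\lambda\eta$, where $\lambda=\kappa[k]_m>2$ by the choice of~$k$. We compute
$$(\alpha,\gamma)=0,\qquad(\gamma',\gamma)=2-\lambda^2<-2,\qquad(\gamma',\alpha)=-\kappa[j]_m,\quad\text{where }j=\min(2k,m-2k).$$
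The number $\kappa[j]_m$ equals $\kappa$ if $j=1$, equals $\mu$ if $j=2$ and $q=3$, and is at least $2$ otherwise. By (D1), the reflections $a,ycy,c$ are the canonical generators of the group they generate. They do not form~$S$, so this group is not~$W$, and the two triples are not Hurwitz equivalent.

\smallskip
\emph{The other groups of rank three do not.}
By~\cite{BGRW17}, we may assume that $W$ is infinite. Let $(t_1,t_2,t)$ generate~$W$. Permuting the triple replaces its product by a conjugate of the product or of its inverse, which does not affect transitivity. Run the process (D2). A replacement in a dihedral group whose rotation subgroup has order $2$, $3$, $4$, $6$ or~$\infty$ can be achieved by permutations and Hurwitz moves. If only such replacements occur, we reach~$S$, and the action is transitive since $abc$ has only one deletion set.

We may therefore assume that $t_1t_2$ has finite order different from $2,3,4,6$. After conjugating, $t_1$ and $t_2$ lie in a finite standard parabolic subgroup $W'=\langle a,b\rangle$. Replace them by the canonical generators of $\langle t_1,t_2\rangle$ and run (D2). A reflection $r\in W'$ is always a canonical generator of $\langle r,t\rangle$ for $t\notin W'$, since its inversions lie in~$W'$ and it is the only reflection of $\langle r,t\rangle$ in~$W'$. So the process never changes the first two reflections. It follows that $\langle t_1,t_2\rangle=W'$, so $m\notin\{2,3,4,6,\infty\}$. It also follows that $t$ is joined to~$c$ by steps
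\begin{equation}\label{eq:step}
t\longleftrightarrow t'\qquad\text{with }\langle r,t\rangle=\langle r,t'\rangle\text{ for a reflection }r\in W'.
\end{equation}

Let $\mathcal T$ be the set of $W'$-conjugates of the reflections $t$ with $\langle b,t\rangle=\langle b,c\rangle$ or $\langle a,t\rangle=\langle a,c\rangle$. We claim that $\mathcal T$ is closed under~\eqref{eq:step}. If $rt$ has order $2$ or~$\infty$, then $t'\in\{t,rtr\}$, so assume that it does not. By hypothesis, either no label equals~$2$, or we can arrange that $m(a,c)=2$ and that $q\ge4$ is even or infinite. In both cases it is enough to consider $t$ with $\langle b,t\rangle=\langle b,c\rangle$. Up to conjugation by~$b$, its root is $\tau=\gamma$, or
$$\tau=[l-1]_q\beta+[l]_q\gamma\qquad\text{with }2\le l\le q/2<\infty\text{ and }\gcd(l,q)=1.$$
Let $\xi\alpha+\zeta\beta$ be the positive root of~$r$. Each of $\xi,\zeta$ is $0$, $1$, or at least~$\mu$, and $\mu>1.6$. Both $(\tau,\alpha)$ and $(\tau,\beta)$ are nonpositive.

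Suppose that no label is~$2$. If $\tau\ne\gamma$, then $(\tau,\alpha)\le-\mu-1<-2$, which forces $\xi=0$ and $r=b$. If $\tau=\gamma$, then $\xi+\zeta<2$, so $r\in\{a,b\}$. Suppose instead that $m(a,c)=2$. If $\tau\neq\gamma$, then $l\ge3$ and $(\tau,\alpha)\le-\kappa\mu<-2$, so again $r=b$. If $\tau=\gamma$, then $0<\zeta\kappa<2$ gives $\zeta=1$. Hence $r\in\{b,aba\}$, and the pair $(r,t)$ is $W'$-conjugate to $(b,c)$. In every case $t'\in\mathcal T$, which proves the claim.

After conjugating by~$W'$ and possibly interchanging $a$ and~$b$, our element is therefore $xt$, where $x$ generates the rotations of $\langle a,b\rangle$ and $bt$ generates those of $\langle b,c\rangle$. Take a word for~$x$ in $a,b$, followed by a word for~$t$ in $b,c$. A deletion set reduces both parts to the same element of $\langle a,b\rangle\cap\langle b,c\rangle=\{e,b\}$. If this element is~$e$, the tuple is a pair in $\langle a,b\rangle$ with product~$x$, followed by~$t$. If it is~$b$, the tuple is $xb$, followed by a pair in $\langle b,c\rangle$ with product~$bt$. In both cases the tuple is Hurwitz equivalent to $(xb,b,t)$, so the action is transitive.

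\smallskip
\emph{A simply laced example.}
Take generators $a_i,b_i,c_i$ with simple roots $\alpha_i,\beta_i,\gamma_i$ for $i=1,2$. In the Coxeter graph, join $b_1$ to $a_2,c_2$, and join $b_2$ to $a_1,a_2,c_1,c_2$. Let $y_1,y_2$ be the reflections in the orthogonal roots $\eta_1=\alpha_1+\beta_2$ and $\eta_2=\alpha_2+\beta_1+\beta_2$. Put $y=y_1y_2$ and $c=c_1c_2$. The tuples
$$(a_1,a_2,y_1,y_2,cy_1c,cy_2c)\qquad\text{and}\qquad(a_1,a_2,yc_1y,yc_2y,c_1,c_2)$$
have the same product $a_1a_2(yc)^2$.

The group $\langle a_1,a_2,y_1,y_2\rangle$ contains $b_2$ and then~$b_1$. As $c$ commutes with $a_1$ and~$a_2$, the group generated by the first tuple also contains $cb_1c=c_2b_1c_2$ and $cb_2c$. It thus contains $c_2$ and then~$c_1$, so it is~$W$.

The roots of $yc_1y$ and $yc_2y$ are the orthogonal roots $\gamma_1+\eta_1+\eta_2$ and $\gamma_2+\eta_1+2\eta_2$. Their products with the pairwise orthogonal roots $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ are
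$$(0,-1,0,-3)\qquad\text{and}\qquad(-1,-1,-3,-3),$$
respectively. By (D1), the second tuple consists of the canonical generators of a proper subgroup of~$W$. Hence the two tuples lie in different orbits.
\end{proof}

\end{document}
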